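\documentclass[12pt,a4paper]{article}

\usepackage{amsmath}
\usepackage{amssymb}

\numberwithin{equation}{section}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\eq}[1]{(\ref{#1})}
\newcommand{\tf}{\tfrac}
\newcommand{\df}{\mathrm{d}}
\newcommand{\expe}[1]{\mathrm{e}^{#1}}

\begin{document}

\begin{center}
\textbf{\Large Characterization of three-dimensional Lorentzian metrics with four Killing vectors by their Penrose limits}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\bf Abstract}
\end{center}
We classify the three-dimensional Lorentzian metrics of constant Ricci scalar whose Penrose limits all have at least four Killing vectors. With two explicit exceptions, such a metric has at least four Killing vectors itself. It follows that four Killing vectors exist if and only if $\nabla_{(a} R_{bc} \nabla_d R_{ef)}$ is a constant multiple of $S_{(ab} S_{cd} S_{ef)}$, where $S_{ab}$ is the traceless Ricci tensor. No algebraic type, field equation or conformal flatness is assumed. In particular, a cyclic-parallel Ricci tensor alone forces four Killing vectors. An analogous classification is obtained in every higher dimension.

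\section{Introduction}

A three-dimensional Lorentzian metric that is not of constant curvature has at most four independent Killing vectors. The metrics that attain this number were listed by Kruchkovich \cite{kruch}, and they include the warped anti-de Sitter (AdS) backgrounds of three-dimensional gravity. The problem of recognizing them from their curvature was treated by Bona and Coll \cite{bc} and by Chow \cite{chow}. It is also part of the algorithmic work of Nozawa and Tomoda \cite{nt} and of Ferrando and S\'aez \cite{fs}. In this article, we show that these metrics can be recognized from the way that a single component of the Ricci tensor varies along geodesics.

The criterion of Bona and Coll asks that $R_{ab} = \lambda_1 g_{ab} + \lambda_2 u_a u_b$ with constant coefficients, where $u_a$ is a unit or null Killing vector, or a null vector with $\nabla_a u_b = \alpha u_a u_b$ for a constant $\alpha$. Chow replaced this by five statements that refer directly to the curvature. Each prescribes the Segre type of the traceless Ricci tensor $S_{ab} = R_{ab} - \tf13 R g_{ab}$. Each also assumes either conformal flatness or the equation of topologically massive gravity (TMG),
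\be
\mu S_{ab} + C_{ab} = 0 , \qquad C_{ab} = \epsilon_a{}^{cd} \nabla_c (R_{db} - \tf14 R g_{db}) ,
\label{tmg}
\ee
and four of the five impose a further condition on $\nabla_a R_{bc}$.

We shall find that one equation covers all cases. A metric admits at least four Killing vectors if and only if
\be
\nabla_{(a} R_{bc} \, \nabla_d R_{ef)} = \kappa \, S_{(ab} S_{cd} S_{ef)}
\label{K}
\ee
for some constant $\kappa$. The Segre type, the constancy of the Ricci eigenvalues and the alternative between TMG and conformal flatness all become conclusions. For $\kappa = 0$, equation \eq{K} says that the Ricci tensor is cyclic-parallel, and we obtain the Lorentzian counterpart of a theorem of Pedersen and Tod \cite{pt}.

This criterion comes from a stronger result, which uses only null geodesics and has no free constant. Let $\ell^a$ be the tangent of a null geodesic with affine parameter $u$, and put $s(u) = S_{ab} \ell^a \ell^b$. The Penrose limit \cite{penrose} along the geodesic is the plane wave \cite{bbop}
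\be
\df s^2 = \df \rho^2 + 2 \, \df u \, \df v - s(u) \rho^2 \, \df u^2 .
\ee
It always has three Killing vectors. It has more precisely when $s$ is constant or a multiple of $(u - u_0)^{-2}$ \cite{bo, ggn, chow}, which is to say when $2 s \ddot{s} = 3 \dot{s}^2$. All Penrose limits therefore have at least four Killing vectors if and only if
\be
\big( 2 S_{ab} \nabla_c \nabla_d S_{ef} - 3 \nabla_a S_{bc} \nabla_d S_{ef} \big) \ell^a \ell^b \ell^c \ell^d \ell^e \ell^f = 0 \quad \textrm{for all null } \ell^a .
\label{P}
\ee
The number of Killing vectors cannot decrease in a Penrose limit \cite{geroch, bfp}. Our main result is a converse. If $R$ is constant and \eq{P} holds, then the metric has at least four Killing vectors, unless it is the spatially flat radiation universe or its analogue with timelike slices.

We proceed as follows. Section 2 describes the metrics that occur. Section 3 states and proves the characterizations, and Section 4 extends the main one to higher dimensions. Section 5 compares the results with earlier work and gives examples.

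\section{Metrics with homogeneous Penrose limits}

Throughout, $M$ is a connected manifold with a smooth Lorentzian metric. Statements about Killing vectors and isometries refer to a neighbourhood of each point. Apart from constant curvature, three classes will occur. Their properties are collected in Table \ref{table}.

\begin{table}[ht]
\centering
\begin{tabular}{|c|c|c|c|}
\hline
Class & Killing vectors & $s(u)$ on null geodesics & $\kappa$ in \eq{K} \\
\hline
Naturally reductive & 4 & constant & $0$ \\
Non-symmetric plane wave & 4 & $0$ or $-c/(u-u_0)^2$ & $-4/c$ \\
Radiation & 3 & $0$ or $\tf{6}{25}/(u-u_0)^2$ & none \\
\hline
\end{tabular}
\caption{Solutions of \eq{P} with $R$ constant and $S_{ab} \neq 0$}
\label{table}
\end{table}

To produce Killing vectors, we use a standard theorem (\cite{as} and \cite[Chapter VI, Section 7]{kn}). Consider manifolds of dimension $d$ carrying a metric connection whose torsion and curvature are parallel. A linear isometry between tangent spaces that matches the torsions and the curvatures is then the differential of a local isometry. Such a metric is locally homogeneous and has at least $d + \dim \mathfrak{h}$ Killing vectors, where $\mathfrak{h}$ consists of the infinitesimal Lorentz transformations that preserve the torsion and curvature at a point.

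\subsection{Naturally reductive metrics}

The first class consists of the metrics with $S_{ab} \neq 0$ that satisfy, for a local orientation and a constant $\mu$,
\be
\nabla_a S_{bc} = \tf13 \mu \, ( \epsilon_{ab}{}^d S_{dc} + \epsilon_{ac}{}^d S_{db} ) .
\label{NR}
\ee
Contracting \eq{NR} shows that $R$ is constant. Symmetrizing then gives $\nabla_{(a} R_{bc)} = 0$, so \eq{P} holds, as does \eq{K} with $\kappa = 0$. Taking the curl gives \eq{tmg}.

Equation \eq{NR} says that $S_{ab}$ is parallel for the metric connection
\be
\widetilde{\nabla}_a w^b = \nabla_a w^b + \tf13 \mu \, \epsilon_{ac}{}^b w^c .
\label{conn}
\ee
Its torsion is parallel and totally antisymmetric. Its curvature differs from the Riemann tensor by a constant curvature term, so it is parallel and non-zero. The curvature endomorphisms annihilate the parallel tensors $g_{ab}$, $\epsilon_{abc}$ and $S_{ab}$, and hence lie in $\mathfrak{h}$. The metric is therefore locally naturally reductive, with at least four Killing vectors. In the list of \cite{chow}, these are the products, the squashed metrics, null warped AdS and the symmetric plane waves.

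\subsection{Non-symmetric plane waves}

We write the other two classes in any dimension $d \geq 3$, with $S_{ab} = R_{ab} - R g_{ab}/d$. For a constant $c \neq 0$, the non-symmetric plane wave is
\be
\df s^2 = \df x^i \df x^i + 2 \, \df u \, \df v + \frac{c \, x^i x^i}{u^2} \, \df u^2 , \qquad i = 1, \ldots , d - 2 .
\label{wave}
\ee
It is conformally flat with $R = 0$. The null 1-form $B = \df u / u$ satisfies $\nabla_a B_b = - B_a B_b$, and $S_{ab} = - (d-2) c B_a B_b$. It follows that \eq{P} holds. For $d = 3$, \eq{K} holds with $\kappa = -4/c$, and $u \, \partial_u - v \, \partial_v$ is the fourth Killing vector.

\subsection{Radiation metrics}

The exceptional metrics are
\be
\df s^2 = \varepsilon \, \df r^2 + r^{4/d} \, \df \sigma^2 , \qquad \varepsilon = \pm 1 , \quad r > 0 ,
\label{rad}
\ee
where $\df \sigma^2$ is flat, Euclidean for $\varepsilon = -1$ and Lorentzian for $\varepsilon = 1$. They are conformally flat with $R = 0$, and $S_{ab}$ is a constant multiple of the traceless part of $r^{-2} \nabla_a r \nabla_b r$. Along a null geodesic, $r^{2/d} \dot{r}$ is constant. Hence $s$ is zero or a multiple of $(u - u_0)^{-2}$, and \eq{P} holds, as is well known for $\varepsilon = -1$ \cite{bfp, bbop}. For $d = 3$,
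\be
S_{ab} = \frac{2}{3 r^2} \big( \nabla_a r \nabla_b r - \tf13 \varepsilon g_{ab} \big) , \qquad S_{ab} S^{ab} = \frac{8}{27 r^4} .
\label{radS}
\ee
The flat slices provide three Killing vectors. Statement 2 below shows that there are no more.

\section{From Penrose limits to four Killing vectors}

For a connected three-dimensional Lorentzian manifold, we prove the following.
\begin{enumerate}
\item The Ricci scalar is constant and \eq{P} holds if and only if the metric has constant curvature, or belongs to the class \eq{NR}, or is locally a plane wave \eq{wave}, or is locally one of the two radiation metrics \eq{rad}.
\item There are at least four Killing vectors if and only if \eq{P} holds and the scalars $R$ and $S_{ab} S^{ab}$ are constant.
\item There are at least four Killing vectors if and only if \eq{K} holds for some constant $\kappa$.
\item The Ricci tensor is cyclic-parallel if and only if the metric has constant curvature or belongs to the class \eq{NR}. Such a metric is locally naturally reductive and has at least four Killing vectors.
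\end{enumerate}
Section 2 proves one direction of statement 1. For the other, we assume in Sections 3.1--3.5 that $R$ is constant and \eq{P} holds, and we work where $S_{ab} \neq 0$. Section 3.6 deals with the zeros of $S_{ab}$, and Section 3.7 deduces statements 2--4.

\subsection{Null triads}

Work locally on the bundle of oriented and time-oriented triads $(\ell, m, n)$, whose non-zero inner products are $\ell \cdot n = m \cdot m = 1$. Triad components of tensors are functions on this bundle. Let $X$, $Y$, $Z$ be the horizontal vector fields that parallel transport the triad along $\ell$, $m$, $n$. Thus $X$ differentiates along null geodesics. The vertical vector fields $U$, $H$, $V$ act by
\be
U (\ell, m, n) = (0, \ell, -m) , \quad H (\ell, m, n) = (\ell, 0, -n) , \quad V (\ell, m, n) = (m, -n, 0) .
\ee
They satisfy $[V, X] = Y$, $[V, Y] = -Z$, $[U, Y] = X$ and $[H, Y] = 0$. We write $h' = V h$, with the prime acting first, so that $X h' = X V h$. With $s = S(\ell, \ell)$, we have
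\be
s' = 2 S(\ell, m) , \qquad s'' = 3 S(m, m) = - 6 S(\ell, n) .
\ee
We shall often use the fact that a traceless symmetric tensor is determined by its values on any non-empty open subset of the null cone.

The curvature, with $[\nabla_a, \nabla_b] w_c = R_{abc}{}^d w_d$, is
\be
R_{abcd} = g_{ac} P_{bd} + g_{bd} P_{ac} - g_{ad} P_{bc} - g_{bc} P_{ad} ,
\label{riem}
\ee
where $P_{ab} = S_{ab} + \tf{1}{12} R g_{ab}$ is the Schouten tensor. This gives
\begin{align}
[X, Y] & = s V - \tf12 s' H - \tf16 (s'' + R) U , \nonumber \\
[X, Z] & = - \tf12 s' V + \tf16 (2 s'' - R) H \quad \textrm{modulo } U .
\end{align}
Say that $h$ has weight $w$ if $U h = 0$ and $H h = w h$. For such a function, the commutators give
\begin{align}
X h' & = (X h)' - Y h , \label{I1} \\
X Y h & = Y X h + s h' - \tf12 w s' h , \label{I2} \\
X Z h & = Z X h - \tf12 s' h' + \tf16 w (2 s'' - R) h , \label{I3} \\
X h'' & = (X h)'' - 2 (Y h)' - Z h , \label{I4} \\
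X (Y h)' & = (X Y h)' - Y^2 h , \label{I5} \\
X Y^2 h & = Y X Y h + s (Y h)' - \tf12 w s' Y h - \tf16 (s'' + R) X h . \label{I6}
\end{align}
Since $R$ is constant, the Bianchi identity is $\nabla^a S_{ab} = 0$. Its $\ell$ component is $Z s + \tf12 Y s' - \tf16 X s'' = 0$. Using $Y s' = (Y s)' + Z s$ and \eq{I4}, we write it as
\be
15 Z s + 3 (X s)'' - 5 X s'' = 0 .
\label{bianchi}
\ee

\subsection{Reduction to first order}

Condition \eq{P} reads $2 s X^2 s = 3 (X s)^2$. Where $s \neq 0$, define $b = - X s / (2 s)$. Then
\be
X s = - 2 b s , \qquad X b = - b^2 ,
\label{sb}
\ee
and by induction $X^j s = (j + 1)! \, (-b)^j s$ for every $j$.

Fix a point of $M$ and parameterize its future null cone by $\ell = (\xi^2 + \eta^2, \xi^2 - \eta^2, 2 \xi \eta)$. Each $X^j s$ is a component of a tensor, and so is a polynomial in $\xi$ and $\eta$. Thus $b$ is a homogeneous rational function of degree 2, and $b^j s$ is a polynomial for all $j$. By unique factorization, $b$ has no denominator. It is a quadratic form in $\xi$ and $\eta$, so
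\be
b = B_a \ell^a .
\ee
The 1-form $B_a$ is smooth, because it is the unique solution of the linear system $X s = -2 B_a \ell^a s$. By continuity, \eq{sb} holds for all null $\ell$. Its second equation says that
\be
\nabla_a B_b = - B_a B_b + \lambda g_{ab} + F_{ab}
\label{dB}
\ee
for a function $\lambda$ and a 2-form $F_{ab}$.

\subsection{The case $B_a = 0$}

Suppose that $X s = 0$ over a connected open set, and put $\psi = Y s$. Since $U \psi = X s = 0$, the function $\psi$ has weight 2. Equations \eq{I1}, \eq{I2}, \eq{I4} and \eq{bianchi} give
\be
X s' = - \psi , \qquad X \psi = 0 , \qquad Z s = - \tf12 \psi' , \qquad X s'' = - \tf32 \psi' .
\label{psi}
\ee
Apply $X$ to the third equation, using \eq{I3} and $X \psi' = - Y \psi$. The result is
\be
Y \psi = - s'^2 + \tf43 s s'' - \tf23 R s .
\ee
Now apply $X$ again. The left side becomes $s \psi' - s' \psi$ by \eq{I2}, whereas the right side becomes $-2 (s \psi' - s' \psi)$ by \eq{psi}. Therefore $s \psi' = s' \psi$.

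The ratio $\psi / s$ is thus annihilated by $U$, $H$ and $V$. Since $\psi$ and $s$ are analytic on each connected fibre, $\psi = - \tf23 \mu s$ for a function $\mu$ on $M$. The equation $X \psi = 0$ makes $\mu$ constant. We now have
\be
X s = 0 , \qquad Y s = - \tf23 \mu s , \qquad Z s = \tf13 \mu s' .
\ee
With $\epsilon(\ell, m, n) = 1$, these are the three components of \eq{NR} contracted with $\ell^b \ell^c$. Both sides of \eq{NR} are traceless in $bc$, so \eq{NR} holds.

\subsection{The case $B_a \neq 0$: all limits have the same parameter}

On the open set of triads where $s \neq 0$ and $b \neq 0$, define
\be
t = \frac{1}{b} , \qquad c = - \frac{s}{b^2} , \qquad \omega = |s|^{-1/2} , \qquad q = X \omega = b \, \omega .
\ee
Here $\omega$ has weight $-1$, and $q$ has weight 0. We have $q^2 = 1/|c|$, $X t = 1$ and $X c = X q = 0$. Each geodesic has Penrose limit \eq{wave}, with a parameter $c$ that could depend on the geodesic. The main step of the proof is to show that it does not.

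Suppose that $q' \neq 0$ at some triad. Moving a little along $V$, we may arrange that $c$ is irrational there, still with $q' \neq 0$. Consider a short integral curve of $X$ through this triad. Reversing the time orientation if necessary, we take $t > 0$. On the curve,
\be
X = \frac{\df}{\df t} , \qquad s = - \frac{c}{t^2} , \qquad \omega = q t ,
\ee
with $c$ and $q$ constant. Let $p$ be either root, possibly complex, of $p (p - 1) = c$. It is not rational.

\paragraph{First derivatives:} Since $s' = - 2 s \omega' / \omega$, equations \eq{I1} and \eq{I2} give
\be
X q' = - Y q , \qquad X Y q = s q' , \qquad X \omega' = q' - Y \omega , \qquad X Y \omega = Y q .
\label{first}
\ee
These hold on the whole open set. On the curve, their solution is
\begin{align}
q' & = \alpha t^p + \beta t^{1-p} , \qquad Y \omega = \gamma - q' , \nonumber \\
\omega' & = \frac{2 \alpha}{p + 1} t^{p+1} + \frac{2 \beta}{2 - p} t^{2-p} - \gamma t + \delta ,
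\label{sol}
\end{align}
for constants $\alpha, \beta, \gamma, \delta$. Hence $s'$ and $Y s = - 2 s \, Y \omega / \omega$ are also finite sums of powers of $t$. We shall show that $\alpha = 0$. The reason is that $\alpha \neq 0$ would produce a term $t^{2p} \log t$ in $q''$, which the Bianchi identity does not allow.

\paragraph{Second derivatives of $q$:} Equations \eq{I3}--\eq{I6} for $h = q$ give
\begin{align}
X Z q & = - \tf12 s' q' , & X q'' & = - 2 (Y q)' - Z q , \nonumber \\
X^2 q'' & = 2 Y^2 q - 2 s q'' - \tf32 s' q' , & X Y^2 q & = q' \, Y s - s X q'' .
\label{q2}
\end{align}
In the last equation we used $Y q' = (Y q)' + Z q$. Eliminating $Y^2 q$, we find
\be
X^3 q'' + 4 s X q'' + 2 (X s) q'' = 2 q' \, Y s - \tf32 X (s' q') .
\ee
Multiply by $t^3$ and write $\theta = t \, \df / \df t$. The equation becomes
\be
(\theta - 1)(\theta - 2p)(\theta - 2 + 2p) \, q'' = J ,
\label{res}
\ee
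where $J$ is a finite sum of powers of $t$. As $p$ is not rational, only the terms quadratic in $\alpha$ contribute to $t^{2p}$. By \eq{sol}, the coefficient of $t^{2p}$ in $J$ is
\be
J_{2p} = - \frac{4 c \alpha^2}{q} \left( 1 + \frac{3 (p - 1)}{p + 1} \right) = - \frac{8 c (2p - 1)}{q (p + 1)} \, \alpha^2 .
\label{J}
\ee

\paragraph{Second derivatives of $\omega$:} Let $\mathcal{F}$ be the complex vector space with basis $t^k$, for $k \in \mathbb{C}$, and $t^i (\log t)^j$, for integers $i$ and $j$ with $j \geq 1$. It is closed under differentiation, integration and multiplication by $t^{\pm 1}$. It contains the constant $R$ and all products of the first derivatives found above. For functions on the curve, let $\equiv$ denote equality modulo $\mathcal{F}$.

From \eq{q2}, we have $Z q \equiv 0$, $(Y q)' \equiv - \tf12 X q''$ and $Y^2 q \equiv \tf12 X^2 q'' + s q''$. Applying $V$ twice to $s = \pm \omega^{-2}$ and to $X s = \mp 2 q \omega^{-3}$ gives
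\be
s'' \equiv - \frac{2 s}{\omega} \, \omega'' , \qquad (X s)'' \equiv - \frac{2 s}{\omega} \left( q'' - \frac{3 \omega''}{t} \right) .
\ee
Since $Z s = - 2 s \, Z \omega / \omega$ and $s / \omega$ is a multiple of $t^{-3}$, the Bianchi identity \eq{bianchi} becomes
\be
15 Z \omega + 3 q'' + 6 \omega'' / t - 5 X \omega'' \equiv 0 .
\label{w0}
\ee
Equations \eq{I3}--\eq{I6} for $h = \omega$ become
\begin{align}
X Z \omega & \equiv \tf23 s \omega'' , \label{w1} \\
X \omega'' & = q'' - 2 (Y \omega)' - Z \omega , \label{w2} \\
X (Y \omega)' & \equiv - \tf12 X q'' - Y^2 \omega , \\
X Y^2 \omega & \equiv \tf12 X^2 q'' + s q'' + s (Y \omega)' + \tf13 s \omega'' / t .
\end{align}
Differentiating \eq{w2} gives $X^2 \omega'' \equiv 2 X q'' + 2 Y^2 \omega - \tf23 s \omega''$. Differentiating once more, and removing $(Y \omega)'$ with \eq{w2}, gives
\be
X^3 \omega'' \equiv 3 (X^2 + s) q'' - \tf53 s X \omega'' + 2 s \omega'' / t - s Z \omega .
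\label{w3}
\ee

\paragraph{Elimination:} Put $W = \omega'' / t$ and $\zeta = Z \omega$. Equations \eq{w0}, \eq{w1} and \eq{w3} now have constant coefficients:
\begin{align}
15 \zeta + 3 q'' & \equiv (5 \theta - 1) W , \nonumber \\
3 \theta \zeta & \equiv - 2 c W , \nonumber \\
c \zeta + 3 (\theta^2 - \theta - c) q'' & \equiv [ \theta^3 - \theta - \tf13 c (5 \theta - 1) ] W .
\end{align}
The first two give $3 \theta q'' \equiv (5 \theta^2 - \theta + 10 c) W$. Applying $\theta$ to the third then gives $Q(\theta) W \equiv 0$, where
\be
Q(\theta) = 6 \theta^4 - 9 \theta^3 + (3 + 10 c) \theta^2 - 14 c \theta - 16 c^2 .
\ee
Consequently $\theta \, Q(\theta) q'' \equiv 0$, and so $Q(\theta) q'' \in \mathcal{F}$.

Apply $Q(\theta)$ to \eq{res}. The left side is $\theta - 2p$ acting on an element of $\mathcal{F}$. It has no $t^{2p}$ term, because logarithms occur in $\mathcal{F}$ only with integer powers. Hence $Q(2p) J_{2p} = 0$. Substituting $c = p (p - 1)$, we find
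\be
Q(2p) = 12 p^2 (2p - 1)(5p - 2) \neq 0 .
\ee
It follows from \eq{J} that $\alpha = 0$. The same argument for the root $1 - p$ gives $\beta = 0$. Thus $q' = 0$ on the curve, a contradiction.

We conclude that $c$ is locally constant on each null cone. The identity $s = - c b^2$ then extends to the whole cone, so
\be
S_{ab} = - c \, (B_a B_b - \tf13 N g_{ab}) , \qquad N = B^a B_a ,
\label{SBB}
\ee
with $c \neq 0$ a function on $M$. Since $X c = 0$, it is locally constant.

\subsection{The case $B_a \neq 0$: integration}

We first show that $F_{ab} = 0$. Using \eq{dB}, the divergence of \eq{SBB} and the gradient of $N$ give
\be
(10 \lambda - 4 N) B_b + 5 B^a F_{ab} = 0 , \qquad \tf12 \nabla_b N = (\lambda - N) B_b - B^a F_{ab} .
\ee
Where $N \neq 0$, contracting the first equation with $B^b$ gives $\lambda = \tf25 N$, and so $B^a F_{ab} = 0$. On an open set where $N = 0$, the two equations together give the same conclusion. By continuity it holds everywhere, so $F_{ab} = \phi \, \epsilon_{abc} B^c$ for a function $\phi$.

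Let $f = F(m, \ell)$, so that $f = Y b + b b' = - \phi b$. As $s = - c b^2$, equations \eq{I1} and \eq{I2} give $X b' = - 2 b b' - Y b$ and $X Y b = - 2 b \, Y b$. Hence $X f = - 3 b f$, which says that $\df \phi = - 2 \phi B$. If $\phi$ were non-zero somewhere, then $B$ would be closed nearby, and so $F_{ab}$ would vanish there. Therefore $\phi = 0$.

We do the remaining steps in any dimension $d \geq 3$, for use in Section 4. The assumptions are that $R$ is constant, the Weyl tensor vanishes, $B_a \neq 0$, and
\be
S_{ab} = - (d - 2) c \left( B_a B_b - \frac{N}{d} g_{ab} \right) , \qquad \nabla_a B_b = - B_a B_b + \lambda g_{ab} ,
\label{gen}
\ee
with $c \neq 0$ constant. The equation $\nabla^a S_{ab} = 0$ gives
\be
\lambda = \frac{2 N}{d + 2} , \qquad \textrm{and hence} \qquad \df N = - \frac{2 d}{d + 2} N B .
\label{lam}
\ee
On a connected set, $N$ is therefore either identically zero, or nowhere zero and non-constant. The Ricci identity gives $R_{ab} B^b = - (d - 1)(\lambda B_a + \nabla_a \lambda)$. Comparing with \eq{gen}, we obtain
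\be
R = (d - 1)(d - 2) \left( c + \frac{2 d}{(d + 2)^2} \right) N .
\ee
In both cases, the constancy of $R$ forces $R = 0$.

If $N = 0$, then $\nabla_a B_b = - B_a B_b$. As in \cite{mont}, $B_a$ is parallel for the metric connection
\be
\widetilde{\nabla}_a w^b = \nabla_a w^b + B^b w_a - \delta_a^b B_c w^c .
\ee
The torsion and curvature of this connection are fixed algebraic expressions in $g_{ab}$, $B_a$ and $c$, so they are parallel. The plane wave \eq{wave} has the same structure, and any two non-zero null vectors are related by a linear isometry. By the theorem quoted in Section 2, the metric is locally \eq{wave}.

If $N \neq 0$, define $\varepsilon = \pm 1$ and $r > 0$ by $N = \varepsilon (d + 2)^2 / (d^2 r^2)$. Equations \eq{gen} and \eq{lam} become
\be
B = \frac{d + 2}{d} \frac{\df r}{r} , \qquad \nabla^a r \nabla_a r = \varepsilon , \qquad \nabla_a \nabla_b r = \frac{2 \varepsilon}{r d} (g_{ab} - \varepsilon \nabla_a r \nabla_b r) .
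\ee
In Gaussian coordinates, the metric is thus $\varepsilon \, \df r^2 + r^{4/d} \df \sigma^2$, with $\df \sigma^2$ independent of $r$. Its Ricci scalar is $r^{-4/d}$ times that of $\df \sigma^2$, so the latter vanishes. By \eq{gen} and the Gauss equation, the curvature of $\df \sigma^2$ is determined by its Ricci scalar. Hence $\df \sigma^2$ is flat, and the metric is \eq{rad}.

\subsection{The cases cannot be joined}

If $S_{ab}$ vanishes identically, then the curvature is constant. Otherwise, let $M_0$ be a connected component of the set where $S_{ab} \neq 0$. On any component of the subset of $M_0$ where $B_a \neq 0$, equation \eq{SBB} holds with one constant $c$. This component has no boundary point in $M_0$, because $B_a$, and hence $S_{ab}$, would vanish there. Thus either Section 3.3 or Section 3.5 applies on all of $M_0$.

If $M_0 \neq M$, take a smooth curve that lies in $M_0$ except for its endpoint, where $S_{ab} = 0$. In the case of Section 3.3, $S_{ab}$ is parallel along the curve for the connection \eq{conn}, so it cannot tend to zero. In the case of Section 3.5, equation \eq{SBB} forces $B_a \rightarrow 0$. By \eq{gen} and \eq{lam}, $B_a$ obeys an ordinary differential equation along the curve whose right side is a homogeneous quadratic in $B_a$. Uniqueness gives $B_a = 0$ on the whole curve, a contradiction. Hence $M_0 = M$, and statement 1 is proved.

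\subsection{Criteria for four Killing vectors}

We first note that $\dot{s}^2 = \kappa s^3$, with $\kappa$ constant, implies $2 s \ddot{s} = 3 \dot{s}^2$. This follows by differentiation where $\dot{s} \neq 0$, is trivial on intervals where $\dot{s} = 0$, and extends to the remaining points by continuity.

\paragraph{Statement 2:} Sufficiency follows from statement 1 and Section 2, since \eq{radS} excludes the radiation metrics. Necessity can be read off from \cite{bc}, but there is a short direct proof.

Suppose that there are at least four Killing vectors near a point $x$ where $S_{ab} \neq 0$. Some non-trivial combination vanishes at $x$, and generates a Lorentz transformation $\epsilon_{abc} w^c \neq 0$ there. The induced vector field on the circle of null directions has finitely many zeros. An invariant homogeneous polynomial of degree $j$ on the cone is therefore a multiple of $(w \cdot \ell)^j$. In particular, $s$ is a non-zero multiple of $(w \cdot \ell)^2$ and $X s$ is a multiple of $(w \cdot \ell)^3$.

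The first fact fixes $w$ up to scale, so the isotropy is one-dimensional and the Killing vectors act transitively near $x$. The second then gives $(X s)^2 = \kappa s^3$, with $\kappa$ constant near $x$. Thus \eq{P}, $\df R = 0$ and $\df (S_{ab} S^{ab}) = 0$ hold wherever $S_{ab} \neq 0$. They also hold on any open set where $S_{ab} = 0$, and so everywhere by continuity.

\paragraph{Statement 3:} Necessity follows from statements 1 and 2 and the values of $\kappa$ found in Section 2. Conversely, \eq{K} gives $\dot{s}^2 = \kappa s^3$ on null geodesics, and hence \eq{P}. The trace of $\nabla_{(a} R_{bc)}$ is $\tf23 \nabla_a R$, so $R$ is constant if $\kappa = 0$.

If $\kappa \neq 0$, regard \eq{K} at each point as an identity between polynomials on the tangent space. It says that the cube of the quadratic form $S$ is a square, up to sign. By unique factorization, $S_{ab} = \pm k_a k_b$ for some $k_a$, and $\nabla_{(a} R_{bc)}$ is a multiple of $k_a k_b k_c$. Since $S_{ab}$ is traceless, $k^a k_a = 0$, and again $R$ is constant.

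Statement 1 now applies. The radiation metrics are excluded for $\kappa \neq 0$ because their $S_{ab}$ has rank 3, and for $\kappa = 0$ because their $X s$ is not zero. All the other metrics have at least four Killing vectors.

\paragraph{Statement 4:} A cyclic-parallel Ricci tensor gives constant $R$ and $X s = 0$, so Sections 3.3 and 3.6 apply. The converse and the last assertion were shown in Section 2.1.

\section{Higher dimensions}

In dimension $d \geq 4$, the Penrose limit is $\df x^i \df x^i + 2 \, \df u \, \df v + A_{ij}(u) x^i x^j \df u^2$. Here $A_{ij} = - R(\ell, m_i, \ell, m_j)$, for a parallel orthonormal transverse frame $m_i$ \cite{bbop}. The analogues of the plane waves above are those with
\be
A_{ij} = A \, \delta_{ij} \qquad \textrm{or} \qquad A_{ij} = \frac{A \, \delta_{ij}}{(u - u_0)^2} ,
\label{iso}
\ee
for a constant $A$. They have at least $\tf12 d (d - 1) + 1$ Killing vectors. We allow $A$, $u_0$ and the choice between the two forms to depend on the geodesic. Statement 1 extends as follows.
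\begin{enumerate}
\setcounter{enumi}{4}
\item Let $M$ be a connected Lorentzian manifold of dimension $d \geq 4$ with constant Ricci scalar. All its Penrose limits have the form \eq{iso} if and only if it is conformally flat and locally symmetric, or locally a plane wave \eq{wave}, or locally a radiation metric \eq{rad}.
\end{enumerate}

The traceless part of $A_{ij}$ consists of components of the Weyl tensor. The Weyl tensors for which these vanish in every null frame form a proper invariant subspace of an irreducible representation of $\mathrm{O}(d-1, 1)$, so this subspace is zero. The hypothesis is therefore equivalent to conformal flatness together with \eq{P}. The listed metrics have both properties.

For the converse, the curvature has the form \eq{riem}, and the Schouten tensor satisfies $\nabla_{[a} P_{b]c} = 0$. Put $s = P(\ell, \ell) = S(\ell, \ell)/(d - 2)$. The polynomial functions on the null cone form a Noetherian, integrally closed domain $\mathcal{R}$ \cite[Exercise II.6.4]{hart}. As in Section 3.2, every power of $b$ lies in $s^{-1} \mathcal{R}$. Hence $b$ is integral over $\mathcal{R}$ and belongs to it. We again have $b = B_a \ell^a$ and \eq{dB} wherever $S_{ab} \neq 0$.

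If $B_a = 0$ on an open set, then the totally symmetric traceless tensor $\nabla_a S_{bc}$ vanishes on the null cone. The metric is then locally symmetric.

Where $B_a \neq 0$, work on the bundle of null frames, with $m$ any one of the transverse vectors. Equations \eq{I1} and \eq{I2} still hold for homogeneous functions of $\ell$, and so does \eq{first}. The Codazzi condition gives $X s' = 2 Y s$, which is $X \omega' - 3 \omega' / t = 2 Y \omega$. By \eq{first}, this becomes
\be
3 \omega' = t \, (q' - 3 Y \omega) .
\label{cod}
\ee
Applying $X$ gives $q' = 2 t X q'$. Together with $X^2 q' = c q' / t^2$, this implies $(4 c + 1) q' = 0$. If $q'$ were non-zero on an open set, then $c$, and hence $q$, would be locally constant there, a contradiction. Thus $q' = 0$ for every choice of $m$. As before, the first equation of \eq{gen} follows, with $c$ locally constant.

Equation \eq{cod} now reads $Y \omega = - b \omega'$. Since $b = q / \omega$, we get $F(m, \ell) = Y b + b b' = 0$. Every null vector is then an eigenvector of $F^a{}_b$, so $F_{ab} = 0$. This establishes \eq{gen}, which was integrated in Section 3.5. The argument of Section 3.6 applies with the Levi-Civita connection in place of \eq{conn}, and completes the proof.

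\section{Comparison with literature}

\paragraph{Characterizations of four Killing vectors:} The closest earlier work is \cite{chow}, which suggested the form of \eq{K}. Null warped AdS is characterized there by a cyclic-parallel Ricci tensor together with Segre type N and the TMG equation. Statement 4 shows that the first condition already gives four Killing vectors, and also \eq{tmg}, possibly with $\mu = 0$. The non-symmetric plane wave is characterized there by conformal flatness, type N and the unsymmetrized version of \eq{K}. Statement 3 removes the first two assumptions and keeps only the totally symmetric part of the third. The characterization of type D solutions of TMG \cite{cps} has a different hypothesis and is not implied by our results.

The methods of \cite{nt, fs} apply more widely, since they also detect smaller isometry groups. They proceed through a sequence of case distinctions, whereas \eq{K} is a single equation for all Segre types.

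\paragraph{Cyclic-parallel Ricci tensors:} Pedersen and Tod \cite{pt} proved that a Riemannian 3-manifold with cyclic-parallel Ricci tensor is locally homogeneous. Section 3.3 is the Lorentzian analogue of their result, and covers non-diagonalizable Ricci tensors. In Lorentzian signature, Calvaruso \cite{cal1, cal2} studied the condition under homogeneity or curvature homogeneity assumptions, which are not needed here. The hypothesis $\nabla_{(a} R_{bc)} = 0$ excludes the case $B_a \neq 0$, which takes up most of our proof.

\paragraph{Penrose limits:} Most results pass from a spacetime to its limits \cite{geroch, bfp, philip}. In the opposite direction, Tod \cite{tod} studied the four-dimensional spacetimes whose Penrose limits are all diagonalizable. He obtains a first-order equation for the Weyl spinor, which plays a role like that of \eq{sb}. We know of no earlier classification based on the number of Killing vectors of all the limits.

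\paragraph{AdS waves:} As an example of statement 2, take
\be
\df s^2 = \df \rho^2 + 2 \expe{2 \rho} \, \df u \, \df v + \expe{2 z \rho} \, \df u^2 .
\ee
Here $R = -6$, and the only non-zero component of $S_{ab}$ is $S_{uu} = - 2 z (z - 1) \expe{2 z \rho}$. For $z = 0$ or $1$, the curvature is constant. Along a null geodesic, with a dot for the affine derivative, $E = \expe{2 \rho} \dot{u}$ and $L = \expe{2 \rho} \dot{v} + \expe{2 z \rho} \dot{u}$ are conserved. For $z \neq 0, 1$ and $E \neq 0$, the function $|s|^{-1/2}$ is proportional to $y = \expe{(2 - z) \rho}$. The null condition gives
\be
\dot{y}^2 = (2 - z)^2 \big( E^2 - 2 E L \, \expe{2 (1 - z) \rho} \big) .
\ee
Condition \eq{P} requires this to be constant on every such geodesic. It selects $z = 2$, which is null warped AdS.

\paragraph{Power-law cosmologies:} The constancy of $R$ cannot be dropped from statement 1. The metrics $- \df r^2 + r^{2h} (\df x^2 + \df y^2)$, whose Penrose limits are discussed in \cite{bbop}, have $s = h \dot{r}^2 / r^2$ with $r^h \dot{r}$ constant. They satisfy \eq{P} for every $h$, while $R = 2 h (3 h - 2) / r^2$.

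\section{Conclusion}

For a three-dimensional metric of constant Ricci scalar, a fourth Killing vector in every Penrose limit implies four Killing vectors in the spacetime, with the radiation metrics as the only exceptions. This reduces the test for four Killing vectors to the single equation \eq{K}. In higher dimensions, the same plane waves and radiation metrics appear, and the naturally reductive class is replaced by the conformally flat symmetric spaces. We have not classified the solutions of \eq{P} with non-constant Ricci scalar, nor the higher-dimensional metrics whose Penrose limits are homogeneous but not conformally flat.

\begin{thebibliography}{99}

\bibitem{kruch} G.~I.~Kruchkovich, ``Classification of three-dimensional Riemannian spaces according to groups of motions,'' Uspekhi Mat.\ Nauk \textbf{9}, no.~1, 3 (1954).

\bibitem{bc} C.~Bona and B.~Coll, ``Isometry groups of three-dimensional Lorentzian metrics,'' J.\ Math.\ Phys.\ \textbf{35}, 873 (1994).

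\bibitem{chow} D.~D.~K.~Chow, ``Characterization of three-dimensional Lorentzian metrics that admit four Killing vectors,'' arXiv preprint (March 2019).

\bibitem{nt} M.~Nozawa and K.~Tomoda, ``Counting the number of Killing vectors in a 3D spacetime,'' arXiv:1902.07899.

\bibitem{fs} J.~J.~Ferrando and J.~A.~S\'aez, ``Homogeneous three-dimensional Lorentzian spaces,'' Class.\ Quant.\ Grav.\ \textbf{39} (2022); ``Dimension of the isometry group in three-dimensional Riemannian spaces,'' arXiv:2102.13358.

\bibitem{pt} H.~Pedersen and P.~Tod, ``The Ledger curvature conditions and D'Atri geometry,'' Differential Geom.\ Appl.\ \textbf{11}, 155 (1999).

\bibitem{penrose} R.~Penrose, ``Any space-time has a plane wave as a limit,'' in \emph{Differential Geometry and Relativity} (Reidel, 1976), p.~271.

\bibitem{bbop} M.~Blau, M.~Borunda, M.~O'Loughlin and G.~Papadopoulos, ``Penrose limits and spacetime singularities,'' arXiv:hep-th/0312029.

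\bibitem{bo} M.~Blau and M.~O'Loughlin, ``Homogeneous plane waves,'' Nucl.\ Phys.\ B \textbf{654}, 135 (2003), arXiv:hep-th/0212135.

\bibitem{ggn} E.~Garc\'{\i}a-R\'{\i}o, P.~Gilkey and S.~Nik\v{c}evi\'c, ``Homogeneity of Lorentzian three-manifolds with recurrent curvature,'' arXiv:1210.7764.

\bibitem{geroch} R.~Geroch, ``Limits of spacetimes,'' Commun.\ Math.\ Phys.\ \textbf{13}, 180 (1969).

\bibitem{bfp} M.~Blau, J.~Figueroa-O'Farrill and G.~Papadopoulos, ``Penrose limits, supergravity and brane dynamics,'' Class.\ Quant.\ Grav.\ \textbf{19}, 4753 (2002), arXiv:hep-th/0202111.

\bibitem{as} W.~Ambrose and I.~M.~Singer, ``On homogeneous Riemannian manifolds,'' Duke Math.\ J.\ \textbf{25}, 647 (1958).

\bibitem{kn} S.~Kobayashi and K.~Nomizu, \emph{Foundations of Differential Geometry}, Vol.~I (Interscience, 1963).

\bibitem{mont} A.~Montesinos Amilibia, ``Degenerate homogeneous structures of type $\mathcal{S}_1$ on pseudo-Riemannian manifolds,'' Rocky Mountain J.\ Math.\ \textbf{31}, 561 (2001).

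\bibitem{hart} R.~Hartshorne, \emph{Algebraic Geometry} (Springer, 1977).

\bibitem{cps} D.~D.~K.~Chow, C.~N.~Pope and E.~Sezgin, ``Classification of solutions in topologically massive gravity,'' Class.\ Quant.\ Grav.\ \textbf{27}, 105001 (2010).

\bibitem{cal1} G.~Calvaruso, ``Einstein-like metrics on three-dimensional homogeneous Lorentzian manifolds,'' Geom.\ Dedicata \textbf{127}, 99 (2007).

\bibitem{cal2} G.~Calvaruso, ``Einstein-like curvature homogeneous Lorentzian three-manifolds,'' Results Math.\ \textbf{55}, 295 (2009).

\bibitem{philip} S.~Philip, ``Penrose limits of homogeneous spaces,'' arXiv:math/0405506.

\bibitem{tod} P.~Tod, ``Spacetimes with all Penrose limits diagonalisable,'' arXiv:1909.07756.

\end{thebibliography}

\end{document}
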